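# The Picard group of a compactified homogeneous space: a proof by one-parameter subgroups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic zero, with algebraic closure $\bar k$ and absolute Galois group $\mathfrak g$. A bar denotes extension of scalars to $\bar k$, and $\hat R$ denotes the $\mathfrak g$-module of characters of $\bar R$ for a linear $k$-group $R$. A $\mathfrak g$-lattice $N$ is *flasque* if the group $\operatorname{Ext}^1_{\mathfrak h}(N,\mathbb Z)=H^1(\mathfrak h,\operatorname{Hom}(N,\mathbb Z))$ vanishes for every closed subgroup $\mathfrak h\subset\mathfrak g$.

Let $X_c$ be a smooth compactification of a $k$-variety $X$. The module $\operatorname{Pic}(\bar X_c)$ was shown to be flasque by Voskresenskiĭ when $X$ is a torus ([Vos], §4.6; see also [CT/San]), and by Borovoi and Kunyavskiĭ [B/K] when $X$ is a connected linear group. Colliot-Thélène and Kunyavskiĭ [CT/K] extended this to homogeneous spaces with connected stabilizer, and deduced a formula for the algebraic Brauer group of $X_c$.

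*We give a direct proof of their theorem, by computing orders of vanishing along a suitable one-parameter subgroup.*

Put $\operatorname{Br}_1(X_c)=\ker[\operatorname{Br}(X_c)\to\operatorname{Br}(\bar X_c)]$. Let $\text{Ш}^i_\omega(k,N)\subset H^i(\mathfrak g,N)$ consist of the classes that vanish on every closed procyclic subgroup. Quasitrivial groups and the torus associated with a homogeneous space are recalled in §1.

**Theorem A** (Colliot-Thélène and Kunyavskiĭ). *Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with connected geometric stabilizer, and let $X_c$ be a smooth compactification of $X$ over $k$.*

(i) *$\operatorname{Pic}(\bar X_c)$ is a flasque $\mathfrak g$-lattice.*

(ii) *$H^1(\mathfrak h,\operatorname{Pic}(\bar X_c))=0$ whenever $\mathfrak h\subset\mathfrak g$ is closed and procyclic.*

(iii) *If $G$ is quasitrivial and $T$ is the associated torus, there is an injection*
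$$\operatorname{Br}_1(X_c)/\operatorname{im}\operatorname{Br}(k)\hookrightarrow\text{Ш}^1_\omega(k,\hat T).$$
*It is bijective when $X(k)\neq\emptyset$, and also when $k$ is a number field.*

We prove the full form of this statement ([CT/K], Théorème 5.1), which also determines $\operatorname{Pic}(\bar X_c)$ up to permutation summands. It is Theorem 4.1 below.

Assertion (i) amounts to saying that Galois-invariant homomorphisms $\operatorname{Pic}(\bar X_c)\to\mathbb Q/\mathbb Z$ have invariant lifts to $\mathbb Q$. The lifts will come from the next theorem. For homomorphisms $\nu:\mathbb G_m\to R$ and $s:\mu_n\to R$, define $[\nu]:\hat R\to\mathbb Z$ and $[s]:\hat R\to\mathbb Q/\mathbb Z$ by
$$\chi(\nu(t))=t^{[\nu](\chi)},\qquad [s](\chi)=i/n\quad\text{if }\chi(s(\zeta))=\zeta^i\text{ for all }\zeta\in\mu_n.$$

**Theorem C.** *Let $H\subset G$ be connected linear $k$-groups, the semisimple part of $G$ being simply connected. Let $\beta:\hat G\to\mathbb Q$ and $\theta:\hat H\to\mathbb Q/\mathbb Z$ be $\mathfrak g$-invariant homomorphisms with $\beta(\psi)\equiv\theta(\psi|_H) \pmod{\mathbb Z}$ for all $\psi\in\hat G$. Then there are an integer $n\geq1$, a regular extension $K/k$ and a $K$-homomorphism $\nu:\mathbb G_m\to G_K$ such that*
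$$\nu(\mu_n)\subset H_K,\qquad [\nu]=n\beta\ \text{ on }\hat G,\qquad[\nu|_{\mu_n}]=\theta\ \text{ on }\hat H.$$

The only earlier proof of (i) known to us is that of [CT/K]. It fibres an auxiliary variety over a torus, compactifies the fibration, and uses the earlier results for tori and for groups. The degenerate fibres are controlled by Théorème B of that paper. That theorem requires the Bruhat–Tits vanishing theorem for $H^1$ and the results of Douai and Borovoi on nonabelian $H^2$, over a field $l((t))$ with $l$ of cohomological dimension one. Borovoi, Demarche and Harari [BDH] generalized the Brauer group formula by another method, which goes through finite fields and arithmetic duality.

None of this is used here, not even the case of tori. Beyond basic facts on linear groups and Galois cohomology, we use two classical results: an alcove is a fundamental domain for the affine Weyl group, and centralizers of semisimple elements in a simply connected group are connected. Théorème B of [CT/K] is bypassed; we do not reprove it, nor the results of that paper on $R$-equivalence.

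Several ideas are borrowed. Passing to function fields to acquire a point or a Borel subgroup is a device of [B/K] and [CT/K]. Valuations attached to cocharacters appear for tori in [CT/San], which is also the source of the formal arguments on flasque resolutions at the end of §4. The description of elements of finite order by points of an alcove is due to Cartan and Kac; see [Se]. Working with homomorphisms from $\mu_n$ in place of torsors over Laurent series is in the spirit of the loop torsors of Gille and Pianzola [G/P].

## §1. Reminders and preliminaries

Galois modules are discrete and continuous. A lattice is a Galois module that is free of finite rank over $\mathbb Z$.

**Lemma 1.1.** *Let $N$ be a finitely generated $\mathfrak g$-module. Suppose that, for each open subgroup $\mathfrak h\subset\mathfrak g$, every $\mathfrak h$-invariant homomorphism $N\to\mathbb Q/\mathbb Z$ lifts to an $\mathfrak h$-invariant homomorphism $N\to\mathbb Q$. Then $N$ is a flasque lattice, and $H^1(\mathfrak h,N)=0$ for every closed procyclic $\mathfrak h$.*

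*Proof.* Let $\mathfrak h$ be a closed subgroup and $\Gamma$ its finite image in $\operatorname{Aut}(N)$. The hypothesis applies to $\Gamma$, which is also the image of an open subgroup. So every homomorphism from the coinvariants $N_\Gamma$ to $\mathbb Q/\mathbb Z$ kills the torsion, and $N_\Gamma$ is torsion-free. Taking $\mathfrak h=1$ shows that $N$ is a lattice. By inflation, $H^1(\mathfrak h,-)=H^1(\Gamma,-)$ for $N$ and for its dual.

Now $H^1(\Gamma,\operatorname{Hom}(N,\mathbb Z))$ is the cokernel of $\operatorname{Hom}(N,\mathbb Q)^\Gamma\to\operatorname{Hom}(N,\mathbb Q/\mathbb Z)^\Gamma$, so it is zero. If $\Gamma$ is cyclic, $H^1(\Gamma,N)\simeq\hat H^{-1}(\Gamma,N)$ is a finite subgroup of $N_\Gamma$, so it is zero too. ∎

*Regular extensions.* An extension $K/k$ is regular if $k$ is algebraically closed in $K$. The restriction $\operatorname{Gal}(\bar K/K)\to\mathfrak g$ is then surjective. A tower of regular extensions is regular. Every geometrically integral $k$-variety has a point over a regular extension, namely its function field. Applied to the variety of Borel subgroups, this shows that a connected reductive group becomes quasi-split over a regular extension.

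*Linear groups.* A connected linear $k$-group has a Levi decomposition $G=G^{\rm u}\rtimes G^{\rm red}$ over $k$ [Mo]. Its semisimple part $G^{\rm ss}$ is the derived group of $G^{\rm red}$, and $G^{\rm tor}=G^{\rm red}/G^{\rm ss}$ is the torus with character module $\hat G$. One calls $G$ *quasitrivial* if $G^{\rm ss}$ is simply connected and $\hat G$ is a permutation module. We use the following facts.

(a) An invertible function on $\bar G$ with value $1$ at the identity is a character (Rosenlicht; see [KKV]).

(b) If $G^{\rm ss}$ is simply connected, then $\operatorname{Pic}(\bar G)=0$ ([San], 6.9 and 6.11).

(c) If $G^{\rm ss}$ is simply connected, the centralizer in $\bar G$ of a semisimple element is connected.

For semisimple $G$, (c) is Steinberg's theorem ([St], §8). The reductive case follows on multiplying by the connected centre. In general, conjugate the element into $\bar G^{\rm red}$. Its centralizer is then the semidirect product of its centralizers in $\bar G^{\rm u}$ and in $\bar G^{\rm red}$, and unipotent groups are connected in characteristic zero.

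The next reduction is the usual construction behind $z$-extensions.

**Lemma 1.2.** *A homogeneous space of a connected linear $k$-group $G$ with connected geometric stabilizer is also such a homogeneous space of a group $G_1$ with $G_1^{\rm ss}$ simply connected.*

*Proof.* Let $G^{\rm sc}$ be the simply connected cover of $G^{\rm ss}$, and $Z$ the connected centre of $G^{\rm red}$. Embed the finite central kernel $\mu$ of $G^{\rm sc}\times Z\to G^{\rm red}$ in a $k$-torus $E$. Put
$$G_1=G^{\rm u}\rtimes\big((G^{\rm sc}\times Z\times E)/\mu\big),$$
where $\mu$ is embedded diagonally and $E$ acts trivially on $G^{\rm u}$. Then $G_1^{\rm ss}=G^{\rm sc}$, and $G_1\to G$ is surjective with kernel $E$. The new stabilizers are extensions of the old ones by $\bar E$, hence connected. ∎

*The associated torus* ([Bo], 4.1). Let $X$ be a homogeneous space of $G$ with connected stabilizers $H_x\subset\bar G$, for $x\in X(\bar k)$. If $y=ax$, conjugation by $a$ identifies the character groups of $H_x$ and $H_y$. The identification is independent of $a$, because inner automorphisms fix characters. We thus obtain a single free abelian group $\hat T$, on which $\sigma\in\mathfrak g$ acts through $\hat H_x\to\hat H_{\sigma x}$. The dual $k$-torus is the associated torus $T$. Its formation commutes with field extension, and $\hat T=\hat H$ when $X=G/H$ over $k$. In particular it agrees with the torus defined in [CT/K] by means of the generic stabilizer.

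## §2. Line bundles trivialized on $G$

In this section $H\subset G$ are connected linear $k$-groups, $G^{\rm ss}$ is simply connected, and $X_c$ is a smooth compactification of $X=G/H$. The action of $G$ need not extend to $X_c$. Let $\pi:G\to X_c$ be the natural map. Let $D$ be the permutation module of divisors on $\bar X_c$ supported outside $\bar X$.

Let $M$ be the $\mathfrak g$-module of isomorphism classes of pairs $m=(L,e)$, where $L$ is a line bundle on $\bar X_c$ and $e$ is a nowhere vanishing section of $\pi^*L$. The group law is the tensor product. Thus $e(a)$ is a basis of the fibre $L_{\pi(a)}$ for each $a\in\bar G$.

The ratio $e(ah)/e(a)$ is an invertible function on $\bar G\times\bar H$, equal to $1$ on $\bar G\times\{1\}$. By (a), there is a character $\chi_m\in\hat H$ such that
$$e(ah)=\chi_m(h)\,e(a).$$

**Proposition 2.1.** *There are exact sequences of $\mathfrak g$-modules*
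$$0\to\hat G\to M\to\operatorname{Pic}(\bar X_c)\to0,\tag{2.1}$$
$$0\to D\to M\xrightarrow{\ m\mapsto\chi_m\ }\hat H\to0,\tag{2.2}$$
*and the composite $\hat G\to M\to\hat H$ is restriction. In particular $M$ is a lattice and $\operatorname{Pic}(\bar X_c)$ is finitely generated. Neither group changes when $\bar k$ is replaced by a larger algebraically closed field.*

*Proof.* The maps in (2.1) are $\psi\mapsto(\mathcal O,\psi)$ and $(L,e)\mapsto L$. The second is onto by (b). As $X_c$ is proper, its kernel is $\bar k[G]^\times/\bar k^\times$, which is $\hat G$ by (a). The character attached to $(\mathcal O,\psi)$ is $\psi|_H$.

The first map in (2.2) sends $\Delta$ to $(\mathcal O(\Delta),\pi^*1)$. We have $\chi_m=1$ exactly when $e$ descends along the $\bar H$-torsor $\bar G\to\bar X$ to a trivialization of $L|_{\bar X}$. Line bundles on $\bar X_c$ with a trivialization on $\bar X$ are classified by $D$, through the divisor of the trivialization.

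Given $\chi\in\hat H$, the quotient of $\bar G\times\mathbb A^1$ by $(ah,z)\sim(a,\chi(h)z)$ is a line bundle on $\bar X$. It extends to $\bar X_c$ by smoothness. Taking for $e(a)$ the class of $(a,1)$ gives a pair $m$ with $\chi_m=\chi$.

The last assertion follows from the two sequences, since it holds for $D$, $\hat H$ and $\hat G$. ∎

**Lemma 2.2.** *Let $\nu:\mathbb G_m\to G$ be a $k$-homomorphism with $\nu(\mu_n)\subset H$. There is a $\mathfrak g$-invariant homomorphism $d_\nu:M\to\mathbb Z$ which restricts to $[\nu]$ on $\hat G$ and satisfies*
$$d_\nu(m)/n\equiv[\nu|_{\mu_n}](\chi_m)\pmod{\mathbb Z}\qquad(m\in M).$$

*Proof.* By properness, $\pi\circ\nu$ extends to a $k$-morphism $c:\mathbb A^1\to X_c$. Given $m=(L,e)$, choose a generator $\ell$ of $L$ near $c(0)$ and write
$$e(\nu(t))=f(t)\,\ell(c(t)),\qquad f\in\bar k(t)^\times.$$
Put $d_\nu(m)=\operatorname{ord}_{t=0}f$. This is independent of $\ell$ and additive in $m$. It is $\mathfrak g$-invariant because $\nu$ and $c$ are defined over $k$. For $m=(\mathcal O,\psi)$ we may take $f=\psi\circ\nu$, so $d_\nu=[\nu]$ on $\hat G$.

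For $\zeta\in\mu_n(\bar k)$ we have $c(\zeta t)=c(t)$, and therefore $f(\zeta t)=\chi_m(\nu(\zeta))f(t)$. Comparing leading coefficients at $0$ gives $\chi_m(\nu(\zeta))=\zeta^{d_\nu(m)}$. ∎

*Remark 2.2.1.* When $G$ acts on $X_c$, the group $M$ is the equivariant Picard group, and the sequences above are familiar (see [KKV]). In that case $d_\nu$ is, up to sign, Mumford's numerical function ([MFK], Ch. 2, §1).

## §3. Theorem C

We first recall how homomorphisms from $\mu_n$ are described by a root system. Let $R$ be a connected linear $k$-group with $R^{\rm red}$ quasi-split. Choose a maximal torus and a Borel subgroup $S\subset B\subset R^{\rm red}$, both defined over $k$. Let $Y$ be the cocharacter lattice of $\bar S$, let $Q^\vee\subset Y$ be the coroot lattice, and let $W$ be the Weyl group. There is a $\mathfrak g$-stable decomposition
$$V:=Y\otimes\mathbb Q=V_0\oplus V_1,$$
where $V_0$ is the common kernel of the roots and $V_1=Q^\vee\otimes\mathbb Q$. The group $W$ acts trivially on $V_0$.

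Pairing with characters of $R$ gives a $W$-invariant, $\mathfrak g$-equivariant surjection $p:V\to\operatorname{Hom}(\hat R,\mathbb Q)$ with kernel $V_1$. The kernel of the surjection $S\to R^{\rm tor}$ is a maximal torus of $R^{\rm ss}$. Hence
$$p(Y)=\operatorname{Hom}(\hat R,\mathbb Z),\tag{3.1}$$
$$Y\cap V_1=Q^\vee\quad\text{if }R^{\rm ss}\text{ is simply connected}.\tag{3.2}$$

Fix $n\geq 1$. For $v\in\frac1nY$, let $s_v:\mu_n\to\bar R$ be the restriction of the cocharacter $nv$. Then $[s_v]=p(v)\bmod\mathbb Z$, and $\sigma(s_v)=s_{\sigma v}$ for $\sigma\in\mathfrak g$. Every semisimple element of $R(\bar k)$ is conjugate to an element of $S(\bar k)$, which is unique up to $W$. Evaluating at a generator of $\mu_n(\bar k)$, we see that every homomorphism $\mu_n\to\bar R$ is conjugate to some $s_v$, and that
$$s_v\text{ and }s_{v'}\text{ are conjugate under }R(\bar k)\iff v'\in Wv+Y.\tag{3.3}$$

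The hyperplanes $\alpha=j$, with $\alpha$ a root and $j\in\mathbb Z$, cut $V_1\otimes\mathbb R$ into alcoves, which are polytopes with rational vertices. The affine Weyl group $W_{\rm a}=Q^\vee\rtimes W$ permutes them transitively. Each $W_{\rm a}$-orbit of points meets the closed alcove
$$A=\{v\in V_1\otimes\mathbb R:\ 0\leq\alpha(v)\leq1\text{ for all positive roots }\alpha\}$$
exactly once ([Bou], V, §3 and VI, §2). Since $B$ is defined over $k$, *the alcove $A$ is stable under $\mathfrak g$*.

We apply this first to $H$, using the barycentre of $A$, and then to $G$, using that $A$ is a fundamental domain.

**Proposition 3.1.** *Let $H$ be a connected linear $k$-group and $\theta:\hat H\to\mathbb Q/\mathbb Z$ a $\mathfrak g$-invariant homomorphism. For some $n\geq1$ and some regular extension $K/k$, there is a $K$-homomorphism $s:\mu_n\to H_K$ with $[s]=\theta$.*

*Proof.* After a regular extension we may use the notation above with $R=H$. Choose $z\in V_0$ such that $p(z)$ lifts $\theta$. Let $b\in V_1$ be the barycentre of the vertices of $A$; it is fixed by $\mathfrak g$. Put $v=z+b$ and choose $n$ with $nv\in Y$. Then $[s_v]=\theta$.

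We claim that the conjugacy class of $s_v$ is $\mathfrak g$-stable. Let $\sigma\in\mathfrak g$. As $\theta$ is invariant, $p(\sigma z-z)$ is integer-valued. By (3.1),
$$\sigma z-z=y+u\qquad\text{with }y\in Y,\ u\in V_1.$$
The roots vanish on the left side, so they take integer values on $u$. Hence $A+u$ is an alcove, and $A+u=wA+q$ for some $w\in W$ and $q\in Q^\vee$. Taking barycentres gives $b+u=wb+q$. Therefore
$$\sigma v=z+y+u+b=wv+y+q,$$
and (3.3) proves the claim.

Homomorphisms $\mu_n\to H$ are parametrized by an affine $k$-scheme of finite type, a closed subscheme of the Weil restriction of $H\times\mu_n$ from $\mu_n$ to $k$. In this scheme the class of $s_v$ is an orbit of the connected group $\bar H$, so it is locally closed and irreducible. Being $\mathfrak g$-stable, it descends to a geometrically integral $k$-variety. Take for $s$ the generic point of this variety. It is geometrically conjugate to $s_v$, so $[s]=\theta$. ∎

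**Proposition 3.2.** *Let $G$ be a connected linear $k$-group with $G^{\rm ss}$ simply connected. Let $s:\mu_n\to G$ be a $k$-homomorphism and $\beta:\hat G\to\mathbb Q$ a $\mathfrak g$-invariant lift of $[s]$. Over some regular extension of $k$, the homomorphism $s$ extends to a cocharacter $\nu$ of $G$ with $[\nu]=n\beta$.*

*Proof.* After a regular extension we may use the notation above with $R=G$. Consider the $\mathfrak g$-stable set
$$\Sigma=\{v\in\tfrac1nY:\ s_v\text{ is conjugate to }s\text{ over }\bar k,\ \ p(v)=\beta\}.$$
It is nonempty. Indeed, if $s_v$ is conjugate to $s$, then $\beta-p(v)$ is integer-valued, and by (3.1) we can correct $v$ by an element of $Y$.

By (3.3), $\Sigma$ is stable under $W_{\rm a}$, and any two of its elements satisfy $v'=wv+y$ with $w\in W$ and $y\in Y$. Here $p(y)=0$, so $y\in Q^\vee$ by (3.2). Thus $\Sigma$ is a single $W_{\rm a}$-orbit. It therefore has exactly one element $v$ whose $V_1$-component lies in $A$. By uniqueness, $v$ is fixed by $\mathfrak g$, and the cocharacter $nv$ is defined over $k$.

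The transporter $\{a\in G:\ a\,s_v\,a^{-1}=s\}$ is now defined over $k$. Over $\bar k$ it is a coset of the centralizer of a semisimple element, so it is geometrically integral by (c). Over its function field it has a point $a$, and $\nu=a\,(nv)\,a^{-1}$ has the required properties. ∎

*Proof of Theorem C.* Proposition 3.1 provides, over a regular extension, a homomorphism $s:\mu_n\to H$ with $[s]=\theta$. By hypothesis, $\beta$ lifts the map $\hat G\to\mathbb Q/\mathbb Z$ defined by the composite $\mu_n\to H\subset G$. Apply Proposition 3.2 to this composite. ∎

## §4. Theorem A

**Theorem 4.1** (Theorem A). *Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with connected geometric stabilizer, and let $X_c$ be a smooth compactification of $X$ over $k$.*

(i) *$\operatorname{Pic}(\bar X_c)$ is a flasque $\mathfrak g$-lattice.*

(ii) *$H^1(\mathfrak h,\operatorname{Pic}(\bar X_c))=0$ whenever $\mathfrak h\subset\mathfrak g$ is closed and procyclic.*

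*For the remaining assertions, let $G$ be quasitrivial and let $T$ be the associated torus.*

(iii) *For any exact sequence of $k$-tori $1\to T\to F\to P\to1$ in which $\hat F$ is flasque and $\hat P$ is a permutation module, there is an isomorphism*
$$\operatorname{Pic}(\bar X_c)\oplus\hat G\oplus\hat P\simeq\hat F\oplus D,$$
*where $D$ is the module of divisors supported on $\bar X_c\setminus\bar X$. Thus $\operatorname{Pic}(\bar X_c)$ and $\hat F$ agree up to permutation summands.*

(iv) *There is an injection $\operatorname{Br}_1(X_c)/\operatorname{im}\operatorname{Br}(k)\hookrightarrow\text{Ш}^1_\omega(k,\hat T)$. It is bijective when $X(k)\neq\emptyset$, and also when $k$ is a number field.*

*Proof.* Write $N=\operatorname{Pic}(\bar X_c)$.

*(i) and (ii).* By Lemma 1.2 we may suppose $G^{\rm ss}$ simply connected. Proposition 2.1, applied over $\bar k$, shows that $N$ is finitely generated and is unchanged by extension of $\bar k$. By Lemma 1.1, and since $k$ may be replaced by any finite extension, it suffices to lift a $\mathfrak g$-invariant homomorphism
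$$\varphi:N\to\mathbb Q/\mathbb Z$$
to a $\mathfrak g$-invariant homomorphism $N\to\mathbb Q$.

A regular extension of $k$ changes neither $N$ nor the image of the Galois group in $\operatorname{Aut}(N)$, so we may make such extensions freely. Passing to $k(X)$, we may suppose $X=G/H$. By (2.1), we regard $\varphi$ as a homomorphism on $M$ that vanishes on $\hat G$.

The restriction $\varphi|_D$ has an invariant lift $D\to\mathbb Q$: choose one rational lift for each Galois orbit of boundary components. Extend it to a homomorphism $M\to\mathbb Q$, and average over the finite image of $\mathfrak g$ in $\operatorname{Aut}(M)$. We obtain an invariant $\beta:M\to\mathbb Q$ with $\beta\equiv\varphi\pmod{\mathbb Z}$ on $D$. By (2.2), there is an invariant $\theta:\hat H\to\mathbb Q/\mathbb Z$ such that
$$\beta(m)-\varphi(m)\equiv\theta(\chi_m)\pmod{\mathbb Z}\qquad(m\in M).$$

Since $\varphi$ vanishes on $\hat G$, the pair $(\beta|_{\hat G},\theta)$ satisfies the hypothesis of Theorem C. After a further regular extension, take $n$ and $\nu$ as in that theorem. By Lemma 2.2, $d_\nu/n$ equals $\beta$ on $\hat G$ and is congruent to $\beta-\varphi$ on $M$. The invariant homomorphism
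$$\beta-\tfrac1n\,d_\nu:M\to\mathbb Q$$
therefore factors through $M/\hat G=N$ and lifts $\varphi$. This proves (i) and (ii).

*(iii).* Apply Proposition 2.1 over $K=k(X)$. It gives exact sequences
$$0\to\hat G\to M\to N\to0,\qquad0\to D\to M\to\hat T\to0.\tag{4.1}$$
The kernel of $\operatorname{Gal}(\bar K/K)\to\mathfrak g$ acts trivially on $D$ and $\hat T$. It thus acts on the lattice $M$ by unipotent automorphisms of finite order, that is, trivially. So (4.1) consists of sequences of $\mathfrak g$-modules.

If $N'$ is flasque and $\mathfrak h$ is open, Shapiro's lemma gives
$$\operatorname{Ext}^1_{\mathfrak g}(N',\mathbb Z[\mathfrak g/\mathfrak h])=\operatorname{Ext}^1_{\mathfrak h}(N',\mathbb Z)=0.$$
Hence a short exact sequence with permutation kernel and flasque quotient splits. By (i), $M\simeq N\oplus\hat G$, and $M$ is flasque. The fibre product $M\times_{\hat T}\hat F$ maps onto $M$ with kernel $\hat P$, and onto $\hat F$ with kernel $D$. Both surjections split, so $M\oplus\hat P\simeq\hat F\oplus D$.

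*(iv).* Permutation modules have trivial $H^1$. So $H^1(\mathfrak h,M)=H^1(\mathfrak h,N)$ for every closed $\mathfrak h$, and (4.1) gives an exact sequence
$$0\to H^1(\mathfrak g,N)\to H^1(\mathfrak g,\hat T)\to H^2(\mathfrak g,D),$$
compatible with restriction to closed subgroups. By (ii), the image of $H^1(\mathfrak g,N)$ lies in $\text{Ш}^1_\omega(k,\hat T)$.

Conversely, $\text{Ш}^1_\omega(k,\hat T)$ maps into $\text{Ш}^2_\omega(k,D)$, and this group is zero. Indeed, Shapiro's lemma identifies $H^2(\mathfrak g,\mathbb Z[\mathfrak g/\mathfrak h])$ with $\operatorname{Hom}_{\rm cont}(\mathfrak h,\mathbb Q/\mathbb Z)$. A class in $\text{Ш}^2_\omega$ gives a character that vanishes on every procyclic subgroup of $\mathfrak h$, hence on $\mathfrak h$. We conclude that
$$H^1(\mathfrak g,N)\simeq\text{Ш}^1_\omega(k,\hat T).$$

Finally, the Hochschild–Serre spectral sequence gives the exact sequence
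$$\operatorname{Br}(k)\to\operatorname{Br}_1(X_c)\to H^1(\mathfrak g,N)\to H^3(\mathfrak g,\bar k^\times).$$
Its last map is zero if $X_c$ has a $k$-point, and its last group is zero if $k$ is a number field ([CT/Sk], §5.4). This proves (iv). ∎
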